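\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Analytic $2S$, $1D$, $2P$ and $1F$ mass spectra of the fully-charmed and fully-bottom tetraquarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the mass matrix of an equal-mass tetraquark in an arbitrary oscillator shell $N$, for an arbitrary central color-exchange potential. All excitation modes and both color structures are included. The potential enters the splittings through only $N$ numbers. With the Cornell potential we obtain the 92 fully-charmed/bottom states of the second shell ($2S$, $1D$) with their fine structure, and the spin-independent masses of all 54 multiplets of the third shell ($2P$, $1F$ and their unnatural-parity partners). The second-shell result corrects the $1D$ spectrum of Liu, Liu, Zhong and Zhao by up to 370 MeV in single configurations. An inequality valid for every radial function in their variational space shows that four of their level orderings must be reversed. Apart from a few levels that are essentially two ground-state quarkonia in relative motion, the second shell spans $(6.93,7.38)/(19.74,20.18)$ GeV and the third spans $(7.07,7.67)/(19.86,20.40)$ GeV. Without spin forces, only three second-shell $2^{++}$ states can fall apart into an $S$-wave $J/\psi$ pair. Their masses are 6749, 6953 and 7188 MeV. The masses refer to compact configurations, and continuum shifts and widths are not calculated.
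\end{abstract}

\maketitle

\section{Introduction}

The LHCb Collaboration discovered $X(6900)$ in the di-$J/\psi$ spectrum~\cite{LHCb}. CMS has since reported a family of three structures, $X(6600)$, $X(6900)$ and $X(7100)$, near 6.59, 6.85 and 7.17 GeV~\cite{CMS1}. Its angular analysis favors $J^{PC}=2^{++}$~\cite{CMS2}. Radial and $D$-wave excitations of $cc\bar c\bar c$ can both carry these quantum numbers, so both spectra are needed.

Four-body calculations are well developed for total orbital angular momentum and parity $L^P=0^+$ and $1^-$. They include oscillator, hyperspherical and Gaussian expansions~\cite{Lloyd,Zhao,Wang}, and complex-scaling studies with the two-meson continuum~\cite{WuS,WuP,Zheng}. Higher orbital excitations are usually restricted to the motion between a diquark and an antidiquark~\cite{Bedolla,Faustov,Deng}.

The closest earlier work is that of Liu, Liu, Zhong and Zhao~\cite{Liu}. To our knowledge it is the only calculation that covers every $1D$ excitation mode. It treats 12 $2S$ and 80 $1D$ configurations as two separate sets, and proposes ten $1D$ candidates for $X(6900)$. The $2P$ spectrum was left open there.

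We use the Hamiltonian and parameters of Ref.~\cite{Liu}, with three aims:
(i) to obtain the mass matrix of every shell analytically;
(ii) to correct the $1D$ spectrum and include its mixing with the $2S$ states;
(iii) to give the complete third shell.
We know of no earlier calculation of the complete third shell.

The method has a precedent in baryons, where the splitting of an oscillator shell follows a potential-independent pattern~\cite{Gromes,Isgur,Bowler,Richard}. We carry that idea over to a system in which color is dynamical. We use Talmi integrals~\cite{Talmi} and the symmetric four-quark coordinates familiar from the harmonic model~\cite{Weinstein}.

Section~\ref{method} derives the mass matrices. Section~\ref{results} gives the spectra and compares them with earlier work, and Sec.~\ref{summary} is a summary.

\section{Methodology}\label{method}

\subsection{Hamiltonian}

Particles 1, 2 are quarks and 3, 4 are antiquarks, all of mass $m$. With the center-of-mass motion removed from the kinetic energy $T$,
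\begin{gather}
H=4m+T+\sum_{i<j}g_{ij}\,[V(r_{ij})+V^{sd}_{ij}],\qquad
g_{ij}=-\tfrac{3}{16}\bm\lambda_i\cdot\bm\lambda_j,\qquad
V(r)=br-\frac{\kappa}{r},\quad \kappa=\tfrac43\alpha,\\
V^{sd}_{ij}=\frac{32\alpha\sigma^3e^{-\sigma^2r^2}}{9\sqrt\pi\,m^2}\,\bm S_i\cdot\bm S_j
+\frac{2\alpha}{m^2r^3}\,\bm L_{ij}\cdot(\bm S_i+\bm S_j)
+\frac{4\alpha}{3m^2r^3}\,[3(\bm S_i\cdot\hat{\bm r})(\bm S_j\cdot\hat{\bm r})-\bm S_i\cdot\bm S_j].
\end{gather}
For charm/bottom, the parameters of Ref.~\cite{Liu} are $m=1.483/4.852$ GeV, $\alpha=0.5461/0.4311$, $\sigma=1.1384/2.3200$ GeV and $b=0.1425$ GeV$^2$. We write $H_0$ for $H$ without $V^{sd}$.

\subsection{Tetraquark configurations}

Define
\begin{equation}
\bm u=\tfrac12(\bm r_1+\bm r_2-\bm r_3-\bm r_4),\quad
\bm v=\tfrac12(\bm r_1-\bm r_2+\bm r_3-\bm r_4),\quad
\bm w=\tfrac12(\bm r_1-\bm r_2-\bm r_3+\bm r_4).
\end{equation}
Then $T=-(\nabla_u^2+\nabla_v^2+\nabla_w^2)/2m$, and
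\begin{equation}
\bm r_{12},\bm r_{34}=\bm v\pm\bm w,\qquad
\bm r_{13},\bm r_{24}=\bm u\pm\bm w,\qquad
\bm r_{14},\bm r_{23}=\bm u\pm\bm v .
\end{equation}
The Jacobi coordinates of Ref.~\cite{Liu} are $\bm\xi_{1,2}=\bm v\pm\bm w$ and $\bm\xi_3=\bm u$.

We name the pairings $(12)(34)$, $(13)(24)$ and $(14)(23)$ after the coordinates $u$, $v$ and $w$ that separate the two pairs. Below, $(x,y,z)$ is any permutation of $(u,v,w)$. Thus the two pairs of pairing $z$ have separations $\bm x\pm\bm y$.

These two pairs share one color matrix $g_z$. In the basis $\ket3=\ket{\bar33}_c$, $\ket6=\ket{6\bar6}_c$,
\begin{equation}\label{color}
g_u=\frac14\begin{pmatrix}2&0\\0&-1\end{pmatrix},\qquad
g_{v,w}=\frac18\begin{pmatrix}2&\pm3\sqrt2\\ \pm3\sqrt2&5\end{pmatrix},\qquad
g_u+g_v+g_w=1.
\end{equation}
The matrix $g_v$ has eigenvalue $1$ on the singlet-singlet state $\ket1=(\ket3+\sqrt2\ket6)/\sqrt3$. It has eigenvalue $-1/8$ on the orthogonal octet-octet state $\ket8$.

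Three operations on color and space commute with $H_0$:
\begin{equation}
P_{12}:(\bm v,\bm w)\to(-\bm w,-\bm v),\qquad
P_{34}:(\bm v,\bm w)\to(\bm w,\bm v),\qquad
\eta:(\bm u,\bm w)\to(-\bm u,-\bm w).
\end{equation}
The first two also reverse the sign of $\ket3$. The third is charge conjugation without its action on spin. The Pauli principle then gives five classes of multiplets:
\begin{center}
\begin{tabular}{c|c|c|c|c}
class&$(P_{12},P_{34})$&$(S_{12},S_{34})$&$S$&$C$\\ \hline
$A^\eta$, $\eta=\pm$&$(-,-)$&$(1,1)$&$0,1,2$&$\eta(-1)^S$\\
$B^\eta$, $\eta=\pm$&$(+,+)$&$(0,0)$&$0$&$\eta$\\
$E$&$(-,+),(+,-)$&$(1,0),(0,1)$&$1$&both signs
\end{tabular}
\end{center}

Shell $N$ consists of the states with $N=n_u+n_v+n_w$ oscillator quanta above $e^{-\beta^2\rho^2/2}$, where $\rho^2=u^2+v^2+w^2$. Its parity is $(-1)^N$. We label normalized states by their quanta. For example, $\ket{u(vv)_l}$ has two $v$ quanta coupled to $l$, which are then coupled with one $u$ quantum to $L$. Polynomials in $\bm x,\bm y,\bm z$ below are polynomials in the creation operators.

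\subsection{Analytical method}

We diagonalize $H_0$ within one shell and add $V^{sd}$ to first order. As in Ref.~\cite{Liu}, mixing with other shells is omitted.

\subsubsection{General shell}

Let $I_{nl}$ be the mean of $V(r)$ in the pair oscillator state with $n$ radial nodes and angular momentum $l$. Put
\begin{equation}
D_k=-\sum_{l=0}^k(-1)^l\binom kl I_{0l},\qquad
q_k(n,l)=\sum_{j}\binom nj\binom{n+l+\frac12}{j}\binom{2n+l-2j}{k-2j}.
\end{equation}
For every central $V$ with finite $I_{nl}$, the projection of $H_0$ on shell $N$ is exactly
\begin{equation}\label{master}
\mathcal M=M_N+\sum_{k=1}^N(-1)^{k+1}D_kQ_k,\qquad
Q_k=\sum_{i<j}g_{ij}\,q_k(n_{ij},l_{ij}),\qquad
M_N=4m+\frac{(2N+9)\beta^2}{4m}+2I_{00}.
\end{equation}
The matrices $Q_k$ do not depend on $V$, $m$ or $\beta$.

To prove this, note that $V(r_{ij})$ leaves the two orthogonal coordinates untouched. Within a shell it therefore conserves both $2n_{ij}+l_{ij}$ and $l_{ij}$, and acts as $I_{n_{ij}l_{ij}}$.

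Take first $V=e^{-s r^2}$, and set $t=\beta^2/(\beta^2+2s)$. The Laguerre multiplication formula reads
$L_n^a(t\chi)=\sum_j\binom{n+a}{j}t^{n-j}(1-t)^jL^a_{n-j}(\chi)$.
With $a=l+\frac12$, orthogonality gives
\begin{equation}\label{gauss}
I_{nl}=I_{00}\sum_j\binom nj\binom{n+l+\frac12}{j}t^{2n+l-2j}(1-t)^{2j},\qquad D_k=-I_{00}(1-t)^k .
\end{equation}
Expansion in $1-t$ yields $I_{nl}=I_{00}+\sum_{k\ge1}(-1)^{k+1}q_kD_k$. Each side is the integral of $V$ against a fixed radial density. The two densities have the same Laplace transform in $r^2$, so they coincide, and the identity holds for every $V$.

Finally, $\sum g_{ij}=2$, and the projected kinetic energy is $(N+\frac92)\beta^2/2m$. This proves Eq.~(\ref{master}).

Since $q_1=2n+l$ counts the quanta of a pair, in every shell
\begin{equation}\label{Q1}
Q_1=N-g_un_u-g_vn_v-g_wn_w .
\end{equation}
For $N\le3$ the other nonzero values are
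\begin{equation}\label{qs}
\begin{array}{c|cccc}
(n,l)&(0,2)&(1,0)&(0,3)&(1,1)\\ \hline
q_2&1&5/2&3&11/2\\
q_3&0&0&1&7/2
\end{array}
\end{equation}
It is convenient to define $\Lambda_0=\frac52$, $\Lambda_1=0$ and $\Lambda_2=1$.

For the Cornell potential, $I_{0l}=[V_L(2)_l-V_C(1)_l]/(\frac32)_l$, where $(a)_l$ is the rising factorial. The Chu--Vandermonde sum gives
\begin{equation}\label{Dk}
D_k=\frac{V_L}{4k^2-1}+\frac{V_C}{2k+1},\qquad
V_L=\sqrt{\frac8\pi}\,\frac b\beta,\qquad V_C=\sqrt{\frac2\pi}\,\kappa\beta .
\end{equation}

We fix $\beta$ by minimizing the angle-averaged energy of the hyperradially nodeless states,
\begin{equation}
\frac{(2N+9)\beta^2}{4m}+2\,\frac{V_L(5)_N-V_C(4)_N}{(9/2)_N}.
\end{equation}
Table~\ref{input} lists the resulting constants. No tetraquark mass is fitted.

\subsubsection{Second shell}

The pair modes of pairing $z$ are $e_\pm=(x\pm y)/\sqrt2$, and $e_\pm^2=(x^2+y^2)/2\pm xy$. The states with two quanta in a single pair are therefore spanned by $(\ket{xx}+\ket{yy})/\sqrt2$ and $\ket{xy}$, with even $L$. If $K_z$ projects on this span, then
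\begin{equation}\label{Y}
Q_2=\Lambda_LY,\qquad Y=g_uK_u+g_vK_v+g_wK_w .
\end{equation}

On $\ket{xy}$ we have $Q_1=1+g_z$ and $Q_2=\Lambda_Lg_z$. This gives twelve multiplets at once:
\begin{equation}\label{twelve}
M=M_2+(1+g)D_1-g\Lambda_LD_2,\qquad L=0,1,2,\qquad g=\tfrac12,\,-\tfrac14,\,1,\,-\tfrac18 .
\end{equation}
The value $g=\frac12$ belongs to $\ket3\ket{vw}$, which is $A^-$ for even $L$ and $B^-$ for $L=1$. The value $g=-\frac14$ belongs to $\ket6\ket{vw}$, with the classes interchanged. The last two values belong to $\ket1\ket{uw}$ and $\ket8\ket{uw}$, which we call $E_1$ and $E_8$.

The other twelve multiplets have $L=0,2$. For $A^+$ take the basis
\begin{equation}\label{basis}
\ket3\frac{\ket{vv}+\ket{ww}}{\sqrt2},\qquad \ket3\ket{uu},\qquad \ket6\frac{\ket{vv}-\ket{ww}}{\sqrt2}.
\end{equation}
For $B^+$ interchange the colors. These are the modes $(\xi_1,\xi_2)$, $(\xi_3)$ and $(\xi_1\xi_2)$ of Ref.~\cite{Liu}. Equations~(\ref{color}), (\ref{Q1}) and (\ref{Y}) give
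\begin{align}
\mathcal M_{A^+}&=M_2+\frac{D_1}4\begin{pmatrix}6&0&-3\sqrt2\\0&4&0\\-3\sqrt2&0&3\end{pmatrix}
-\frac{\Lambda_LD_2}{16}\begin{pmatrix}10&2\sqrt2&-3\sqrt2\\2\sqrt2&4&-6\\-3\sqrt2&-6&5\end{pmatrix},\label{Ap}\\
\mathcal M_{B^+}&=M_2+\frac{D_1}4\begin{pmatrix}3&0&-3\sqrt2\\0&10&0\\-3\sqrt2&0&6\end{pmatrix}
-\frac{\Lambda_LD_2}{16}\begin{pmatrix}1&5\sqrt2&-3\sqrt2\\5\sqrt2&10&-6\\-3\sqrt2&-6&2\end{pmatrix}.\label{Bp}
\end{align}

\subsubsection{Third shell}

$H_0$ is even in each of $\bm u$, $\bm v$ and $\bm w$. For $N=3$, either one occupation number is odd or all three are.

\emph{One odd coordinate $x$.} The spatial basis is $\ket{xxx}$, $\ket{x(yy)_l}$, $\ket{x(zz)_l}$. Here $l=0,2$ for $L=1$, and $l=2$ for $L=2,3$. The state $\ket{xxx}$ is absent for $L=2$.

On $\{\ket{xxx},\ket{x(yy)_l}\}$, pairing $z$ is diagonal in the $e_\pm$ basis. Let $p$ be the unit vector with all three quanta in one pair, symmetrized in $e_\pm$. It is proportional to $x^3+3xy^2$ for the highest-weight $L=3$ state. For $L=1$ it is proportional to $\bm x(x^2+y^2)+2\bm y(\bm x\cdot\bm y)$.

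For $L=1$, let $p'\propto\bm x(x^2+y^2)-2\bm y(\bm x\cdot\bm y)$. This is the state with one pair in $(n,l)=(1,0)$ and the other in $(0,1)$.

A Cartesian component of $\bm xx^2$, $\bm xy^2$ or $\bm y(\bm x\cdot\bm y)-\bm xy^2/3$ has squared norm $10$, $6$ or $10/3$, respectively. Hence
\begin{equation}
p_{L=3}=\tfrac12(1,\sqrt3),\qquad p_{L=1}=\tfrac16(3,\sqrt{15},2\sqrt3),\qquad p'=\tfrac16(\sqrt{15},1,-2\sqrt5).
\end{equation}

For each $L$, the one remaining state has its pairs in $(0,2)$ and $(0,1)$. By Eq.~(\ref{qs}), the $k\ge2$ terms of pairing $z$ are $g_zR$, where
\begin{equation}
R=\begin{pmatrix}R_0&r^T\\ r&R'\end{pmatrix}=
\begin{cases}
-D_2-(2D_2-D_3)\,pp^T,&L=3,\\
-D_2,&L=2,\\
-D_2-\frac12(9D_2-7D_3)\,pp^T-\frac32D_2\,p'p'^T,&L=1.
\end{cases}
\end{equation}
The entry $R_0$ refers to $\ket{xxx}$. Pairing $y$ acts in the same way with $y\leftrightarrow z$. Pairing $x$ sees only the two $y$ or $z$ quanta and acts as in Eq.~(\ref{Y}). With $\Lambda=\mathrm{diag}(\Lambda_l)$, the sum is
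\begin{gather}\label{odd}
\mathcal M=M_3+\begin{pmatrix}
(1-g_x)(3D_1+R_0)&g_zr^T&g_yr^T\\
g_zr&W_{yz}&-\frac12D_2g_x\Lambda\\
g_yr&-\frac12D_2g_x\Lambda&W_{zy}\end{pmatrix},\\
W_{yz}=(3-g_x-2g_y)D_1+g_zR'-\tfrac12D_2g_x\Lambda .\nonumber
\end{gather}
Products of color and spatial matrices are tensor products. The first block row and column are omitted for $L=2$.

The choice $x=v$ gives class $E$, with dimensions 10, 4 and 6 for $L=1,2,3$. The choice $x=w$ gives the degenerate partners. For $x=u$ the matrix splits into $A^-$ and $B^-$, each with dimensions 5, 2 and 3. The $A^-$ basis is $\ket3\ket{uuu}$, $\ket3(\ket{uvv}+\ket{uww})/\sqrt2$ and $\ket6(\ket{uvv}-\ket{uww})/\sqrt2$. For $B^-$ the colors are interchanged.

\emph{Three odd coordinates.} Here $Q_1=2$ and $Q_3=0$. Also $Q_2=\sum_xg_xY_x$, where $Y_x=\Lambda_l$ on $\ket{x(yz)_l}$. Thus $Y_x=1$ for $L=3$ and $Y_x=0$ for $L=0$.

For $L=2$, the $Y_x$ project on three coplanar vectors at $120^\circ$. For $L=1$, the components of the three vectors $\bm x(\bm y\cdot\bm z)$ have squared norm 3 and mutual overlap 1. In the basis $\ket{u(vw)_l}$, ordered as $l=0,2,1$, this gives
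\[
\ket{v(uw)_0}=\tfrac13(1,\sqrt5,\sqrt3),\qquad
\ket{v(uw)_1}=\tfrac16(2\sqrt3,-\sqrt{15},3).
\]
Therefore
\begin{equation}
Y_{v,w}^{L=2}=\frac14\begin{pmatrix}1&\pm\sqrt3\\ \pm\sqrt3&3\end{pmatrix},\qquad
Y_{v,w}^{L=1}=\frac1{12}\begin{pmatrix}10&4\sqrt5&0\\4\sqrt5&17&\pm3\sqrt{15}\\0&\pm3\sqrt{15}&15\end{pmatrix},
\end{equation}
where the order for $L=2$ is $l=2,1$.

Class $A^+$ has color $\ket3$ for even $l$ and $\ket6$ for $l=1$. Class $B^+$ has the opposite assignment. Diagonalizing $Q_2$ gives $M=M_3+2D_1-\epsilon D_2$, with
\begin{equation}\label{eps}
\begin{array}{c|c|c|c|c}
\epsilon&L=0&L=1&L=2&L=3\\ \hline
A^+&0&5/2,\ (31\pm\sqrt{481})/32&(25\pm\sqrt{241})/32&1\\
B^+&0&5/2,\ (1\pm\sqrt{241})/32&(7\pm\sqrt{241})/32&1
\end{array}
\end{equation}

Count each multiplet $2L+1$ times, and each $E$ multiplet twice. The two shells then contain $90$ and $330$ color-space states. These equal $2\binom{N+8}{8}$, so the lists are complete.

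\subsubsection{Fine structure of the second shell}

Let $\omega_\nu^{ij}$ be the mean of $g_{ij}$ times the projector on $\nu=0,1,2$ quanta in pair $ij$. A superscript $u$, $v$ or $w$ denotes the sum over the two pairs of that pairing. The definitions of $Q_1$ and $Y$ give
\begin{equation}
\omega^u+\omega^v+\omega^w=(2-\av{Q_1}+\av Y,\ \av{Q_1}-2\av Y,\ \av Y).
\end{equation}
An eigenvector $(c_1,c_2,c_3)$ in the basis (\ref{basis}) has
\[
\omega^u_{A^+}=(c_1^2/2+c_2^2,\,-c_3^2/2,\,c_1^2/2),\qquad
\omega^u_{B^+}=(-c_1^2/4-c_2^2/2,\,c_3^2,\,-c_1^2/4).
\]
On $\ket{xy}$, $\omega^z=g(1,0,1)$ for even $L$ and $\omega^z=g(0,2,0)$ for $L=1$.

For class $E$ we evaluate the quark-antiquark terms on $\ket{uw}$, where $\omega^w=g'(1,1,0)$. We evaluate the diquark terms on the component with $S_{12}=1$, where $\omega^{12}=(a,a',0)$ and $\omega^{34}=(a',a,0)$. Equation~(\ref{color}) gives $(g',a,a')=(0,\frac16,-\frac16)$ for $E_1$ and $(\frac78,\frac13,-\frac1{12})$ for $E_8$.

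The orbital state of a pair is fixed by $\nu$ and $L$. We need $\av{r^{-3}}_{l=2}=\frac25\av{r^{-3}}_{l=1}$ and $\av{P_2(\cos\theta)}_{ll}=-l/(2l+3)$. For $L=M_L=1$, a $P$-wave pair has $m_l=0$ and $1$ with equal probability. At $M_L=L$, the orbital factors of the three spin forces are therefore
\begin{equation}
\begin{array}{c|c|c|c}
&h_\nu&U_\nu&\Theta_\nu\\ \hline
L=0&h(1,\,t,\,\frac32-3t+\frac52t^2)&0&0\\
L=1&h(1,\,t,\,0)&\zeta(0,1,0)&\zeta(0,\frac2{15},0)\\
L=2&h(1,\,t,\,t^2)&\zeta(0,2,\frac85)&-\zeta(0,\frac4{15},\frac{16}{105})
\end{array}
\end{equation}
with
\[
t=\frac{\beta^2}{\beta^2+2\sigma^2},\qquad
h=\frac{32\alpha\sigma^3t^{3/2}}{9\sqrt\pi\, m^2},\qquad
\zeta=\frac{\sqrt2\,\alpha\beta^3}{3\sqrt\pi\, m^2}.
\]

Write $h^{ij}=\sum_\nu\omega^{ij}_\nu h_\nu$, and similarly for $U$ and $\Theta$. The Wigner--Eckart theorem gives the first-order shift within a multiplet,
\begin{equation}\label{spin}
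\Delta M=a_S+a_{LS}\frac{\bm L\cdot\bm S}{L}
+a_T\frac{6(\bm L\cdot\bm S)^2+3\bm L\cdot\bm S-2L(L+1)S(S+1)}{L(2L-1)S(2S-1)} .
\end{equation}
The last two terms are absent if $L=0$ or $S=0$.

At $M_S=S$, the mean of $3S_{iz}S_{jz}-\bm S_i\cdot\bm S_j$ is $\frac12$ for an aligned spin-1 pair. It is $-\frac14$ when two spin-1 pairs couple to $S=1$. For the $E$ state $\ket{uw}$, both pairs have spin 1 in pairing $v$ if $C=+$, and in pairing $w$ if $C=-$. The other of these two pairings has pair spins 1 and 0. It follows that
\begin{align}
A:\quad&a_S=\tfrac14h^u+\tfrac18[S(S+1)-4](h^v+h^w),\qquad a_{LS}=\tfrac12(U^u+U^v+U^w),\nonumber\\
&a_T=\tfrac14(\Theta^v+\Theta^w-\Theta^u)\ \ (S=1),\qquad a_T=\tfrac12(\Theta^u+\Theta^v+\Theta^w)\ \ (S=2);\nonumber\\
B:\quad&a_S=-\tfrac34h^u;\\
E:\quad&a_S=\tfrac14h^{12}-\tfrac34h^{34}+\tfrac14C(h^v-h^w),\qquad a_{LS}=U^{12}+\tfrac12(U^v+U^w),\nonumber\\
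&a_T=\tfrac12\Theta^{12}-\tfrac14C(\Theta^v-\Theta^w).\nonumber
\end{align}
Spin-induced mixing between different multiplets is neglected. It can matter for nearly degenerate levels with equal $J^{PC}$.

\section{Results and discussions}\label{results}

Tables~\ref{second} and \ref{third} list the masses. They follow by direct arithmetic from Eqs.~(\ref{twelve}), (\ref{Ap}), (\ref{Bp}), (\ref{odd}), (\ref{eps}) and (\ref{spin}), and are rounded to about 1 MeV. The physical uncertainty of a single-shell calculation is much larger.

\subsection{$2S$ and $1D$ states}

Table~\ref{compare} compares our ten diagonal $L=2$ elements with those of Ref.~\cite{Liu}, from which we subtract the tabulated spin terms. Seven agree up to a common offset of 5--7 MeV. A small positive offset is expected, since we use one Gaussian and that work uses a sum.

The spin terms can be checked too. For the $\ket3(\xi_3)$ $^5D_4$ configuration we find spin-spin, spin-orbit and tensor shifts of $9.6$, $18.4$ and $-1.1$ MeV. Reference~\cite{Liu} has $9.3$, $18.1$ and $-1.1$ MeV.

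The other three diagonal elements differ by $370$, $249$ and $-117$ MeV. We now show that the choice of radial function cannot account for this.

In Ref.~\cite{Liu} the three Gaussian widths of a $1D$ configuration are tied together. Every trial function there is consequently a harmonic quadratic polynomial times a function of $\rho$. All such configurations have the same hyperradial kinetic operator.

The linear and Coulomb potentials are homogeneous in $\rho$, so their angular averages can be read from Eqs.~(\ref{master}) and (\ref{Dk}). We divide by the Gaussian moments $\av\rho=\Gamma(7)/[\beta\Gamma(\frac{13}2)]$ and $\av{1/\rho}=\beta\Gamma(6)/\Gamma(\frac{13}2)$. The exact hyperradial potential of a configuration is then
\begin{equation}
W(\rho)=\frac{231\sqrt2}{512}\left[\Big(2+\frac{Q_1}3-\frac{Q_2}{15}\Big)b\rho
-\Big(2-\frac{Q_1}3+\frac{Q_2}5\Big)\frac{3\kappa}\rho\right],
\end{equation}
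where $Q_1$ and $Q_2$ stand for its diagonal elements.

Consider two configurations for which $d_L=\Delta Q_1/3-\Delta Q_2/15$ and $d_C=\Delta Q_1/3-\Delta Q_2/5$ are positive. For every $\rho$,
\[
d_Lb\rho+3d_C\kappa/\rho\ \ge\ 2\sqrt{3b\kappa\, d_Ld_C}.
\]
The variational principle then implies that their spin-independent masses, \emph{each minimized separately over the radial function}, obey
\begin{equation}\label{gap}
\Delta M\ \ge\ \frac{231}{256}\sqrt{6b\kappa\,d_Ld_C}.
\end{equation}
Table~\ref{gaps} applies this to four pairs of configurations. In every case the gap in Ref.~\cite{Liu} has the opposite sign, and it misses the bound by more than 300 MeV. Those entries are incompatible with the stated Hamiltonian and trial functions.

The $L=1$ case can be checked in two lines. Both diquarks are in a $P$ wave, and each quark-antiquark pair is in a $P$ wave with probability $\frac12$. The excitation costs $(1+\frac12)D_1$ for $\ket3$ and $(-\frac12+\frac54)D_1$ for $\ket6$, so the sextet is lighter.

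The mixing pattern also changes. For charm with $L=2$, the $12$, $13$ and $23$ elements of Eq.~(\ref{Ap}) have magnitudes 17, 233 and 35 MeV. Reference~\cite{Liu} gives 72, 28 and 153 MeV.

For $L=0$, the $13$ element has magnitude 195 MeV. It connects a $2S$ configuration with a configuration classed as $1D$ in Ref.~\cite{Liu}, and is omitted there. The two sets must be diagonalized together. The $2S$ trial functions of that work differ from ours, and we make no claim of error about their diagonal elements.

The lowest $A^+$ and $B^+$ levels are marked by a dagger. More than 90\% of each is the antisymmetrized state $\ket1\ket{vv}$. This describes two unexcited color singlets with all the quanta in their relative motion. We expect these levels to dissolve into the continuum in a larger basis. The remaining 78 states span $6931$--$7380$ MeV for charm and $19738$--$20178$ MeV for bottom.

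The symmetry classes also restrict the decays. A pair of $1S$ quarkonia has color-space wave function $\ket1\phi(r_{13})\phi(r_{24})f_L(\bm v)$. It has $\eta=+$, and both its parity and its eigenvalue of $P_{12}P_{34}$ equal $(-1)^L$. Hence fall-apart into two $1S$ quarkonia requires
\begin{equation}\label{rule}
A^+\text{ or }B^+\text{ with }L^P=0^+,2^+,\dots,\qquad\text{or}\qquad E\text{ with }L^P=1^-,3^-,\dots
\end{equation}
The relative partial wave is then $L$. This rule is exact for the untruncated $H_0$, and in this model only the spin forces break it.

Together with $C=+$, the rule allows only 30 of the 92 states to reach $J/\psi J/\psi$. None of the allowed states with $L>0$ lies between 6.80 and 6.97 GeV. This is the window that contains all ten $1D$ candidates for $X(6900)$ in Ref.~\cite{Liu}.

Of the eighteen $2^{++}$ states, six are forbidden and nine decay in a $D$ wave. The three that decay in an $S$ wave lie at $6749^\dagger$, $6953$ and $7188$ MeV. The upper two are natural candidates for $X(6900)$ and $X(7100)$, although the first is about 100 MeV above the CMS mass. The second shell has no state below 6.70 GeV that could match $X(6600)$.

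\subsection{$2P$ and $1F$ states}

The third shell has 2, 26, 12 and 14 multiplets with $L=0,1,2,3$. Coupling the spins gives 268 states. The lowest $E$ levels with $L=1$ and $L=3$ are almost pure $\ket1\ket{vvv}$ and again carry a dagger. The others span $7067$--$7666$ MeV for charm and $19859$--$20403$ MeV for bottom.

Equation~(\ref{eps}) shows three degeneracies that hold in this shell for every central potential. The $A^+$ and $B^+$ multiplets coincide for $L=0$, for $L=3$, and for the $\epsilon=\frac52$ level with $L=1$.

By Eq.~(\ref{rule}), 38 of the 54 multiplets cannot fall apart into two $1S$ quarkonia without spin forces. They should be sought in channels with an excited quarkonium, such as $J/\psi\chi_{cJ}$ and $J/\psi\psi(2S)$.

For $L=1$ we can compare with the complex-scaling calculation of Wu and Zhu~\cite{WuP}. They use the same central potential, with $m_c=1.4794$ GeV.
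\begin{itemize}
\item Their $3^{--}$ poles at 7040, 7059 and 7154 MeV belong to class $A^-$. Our three lowest $A^-$ multiplets lie at 7067, 7111 and 7139 MeV.
\item Their $S=1$ poles with $J^{PC}=0^{--},1^{-+},2^{-+}$ lie at 7064--7080 MeV. We find an $E$ multiplet, which contains all three quantum numbers, at 7069 MeV.
\item Their $3^{-+}$ pole at 7187 MeV is 85\% $\ket3$. Our $A^+$ multiplet at 7222 MeV is 88\% $\ket3$, a fraction that does not depend on the potential.
\end{itemize}
This suggests that the undaggered levels can locate resonances to within several tens of MeV. It does not show that each level survives as a pole.

\section{Summary}\label{summary}

Equation~(\ref{master}) reduces every oscillator shell of an equal-mass tetraquark to potential-independent matrices. We have constructed these matrices completely for the second and third shells.

In the second shell, the result replaces the $1D$ spectrum of Ref.~\cite{Liu} and adds its strong mixing with the $2S$ states. Equation~(\ref{gap}) shows that the correction is required for any radial function in the variational space of that work. The $1D$ candidates near 6.85 GeV are not reproduced, while two $S$-wave tensor states lie at 6.95 and 7.19 GeV.

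In the third shell, we obtain the $2P$ spectrum left open in Ref.~\cite{Liu}, together with all the $L^P=0^-$, $2^-$ and $3^-$ multiplets.

The matrices, the gap inequality and the selection rule are exact in the senses stated. The masses are single-shell values, and those of the third shell omit spin forces. For $L^P=0^+$ and $1^-$, complex scaling~\cite{WuS,WuP,Zheng} remains the more complete treatment of the poles that it resolves. For the other five values of $L^P$, the continuum shifts and widths remain to be calculated.

\begin{table}[htp]
\caption{\label{input}Shell constants in MeV.}
\begin{tabular}{cc|ccccccc}\hline\hline
&$N$&$\beta$&$M_N$&$D_1$&$D_2$&$D_3$&$h$&$\zeta$\\ \hline
$cc\bar c\bar c$&2&584&6779.6&242.9&93.8&--&29.14&13.15\\
&3&554&6885.3&244.1&91.7&57.7&--&--\\
$bb\bar b\bar b$&2&981&19616.4&227.2&105.4&--&10.78&4.60\\
&3&908&19713.2&222.3&100.0&66.6&--&--\\ \hline\hline
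\end{tabular}
\end{table}

\begin{table}[htp]
\caption{\label{compare}Spin-independent diagonal elements for $cc\bar c\bar c$ with $L=2$, in MeV. The superscript on a mode is $\eta$.}
\begin{tabular}{c|cc|cc}\hline\hline
Mode&$\ket3$, here&$\ket3$, Ref.~\cite{Liu}&$\ket6$, here&$\ket6$, Ref.~\cite{Liu}\\ \hline
$(\xi_1,\xi_2)^+$&7085&7079&6956&6949\\
$(\xi_1,\xi_2)^-$&7097&7092&6985&6979\\
$(\xi_1\xi_3,\xi_2\xi_3)$&7060&7054&7116&7111\\
$(\xi_3)$&6999&6993&\textbf{7328}&\textbf{6958}\\
$(\xi_1\xi_2)$&\textbf{7132}&\textbf{6883}&\textbf{6932}&\textbf{7049}\\ \hline\hline
\end{tabular}
\end{table}

\begin{table}[htp]
\caption{\label{gaps}The bound (\ref{gap}) for charm/bottom, in MeV. The last column uses the $S=0$ entries of Ref.~\cite{Liu} with their spin-spin terms removed.}
\begin{tabular}{ccc|cc|c|c}\hline\hline
Mode&$L$&Gap&$\Delta Q_1$&$\Delta Q_2$&Lower bound&Ref.~\cite{Liu}\\ \hline
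$(\xi_3)$&2&$M(\ket6)-M(\ket3)$&$3/2$&$3/8$&$319/284$&$-36/-41$\\
$(\xi_1\xi_2)$&2&$M(\ket3)-M(\ket6)$&$3/4$&$-3/16$&$195/173$&$-166/-153$\\
$(\xi_1\xi_2)$&1&$M(\ket3)-M(\ket6)$&$3/4$&$0$&$177/158$&$-184/-172$\\
$(\xi_1\xi_2)$&0&$M(\ket3)-M(\ket6)$&$3/4$&$-15/32$&$221/196$&$-132/-123$\\ \hline\hline
\end{tabular}
\end{table}

\begin{table}[htp]
\caption{\label{second}The 92 states of the second shell, in MeV. $\bar M$ is the spin-independent mass for charm/bottom. A dagger marks a two-quarkonium-like level.}
\footnotesize
\begin{tabular}{ccc|cc|l|l}\hline\hline
$L^P$&Class&$\bar M$&$S$&$J^{PC}$&$cc\bar c\bar c$&$bb\bar b\bar b$\\ \hline
$0^+$&$A^{+\dagger}$&6731/19559&0,1,2&$0^{++},1^{+-},2^{++}$&6702, 6718, 6749&19548, 19554, 19566\\
&$A^+$&6938/19741&0,1,2&$0^{++},1^{+-},2^{++}$&6931, 6939, 6953&19738, 19741, 19746\\
&$A^+$&7181/19975&0,1,2&$0^{++},1^{+-},2^{++}$&7181, 7183, 7188&19976, 19976, 19977\\
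&$A^-$&7027/19825&0,1,2&$0^{+-},1^{++},2^{+-}$&7026, 7031, 7039&19826, 19827, 19830\\
&$B^{+\dagger}$&6814/19653&0&$0^{++}$&6822&19657\\
&$B^+$&7114/19885&0&$0^{++}$&7119&19887\\
&$B^+$&7374/20176&0&$0^{++}$&7380&20178\\
&$B^-$&7020/19853&0&$0^{+-}$&7032&19857\\
&$E_8$&7021/19848&1&$1^{++},1^{+-}$&7016, 7034&19846, 19853\\
&$E_1$&7031/19807&1&$1^{++},1^{+-}$&7051, 7019&19815, 19803\\ \hline
$1^+$&$A^-$&6962/19787&0&$1^{+-}$&6941&19779\\
&&&1&$(0,1,2)^{++}$&6949, 6942, 6957&19782, 19780, 19785\\
&&&2&$(1,2,3)^{+-}$&6959, 6964, 6982&19786, 19788, 19794\\
&$B^-$&7144/19957&0&$1^{+-}$&7141&19957\\
&$E_8$&6992/19815&1&$(0,1,2)^{++}$&6986, 6983, 6992&19813, 19812, 19815\\
&&&1&$(0,1,2)^{+-}$&6991, 7003, 7005&19815, 19819, 19820\\
&$E_1$&7265/20071&1&$(0,1,2)^{++}$&7239, 7266, 7281&20062, 20071, 20076\\
&&&1&$(0,1,2)^{+-}$&7253, 7253, 7280&20067, 20067, 20076\\ \hline
$2^+$&$A^{+\dagger}$&6762/19597&0&$2^{++}$&6734&19586\\
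&&&1&$(1,2,3)^{+-}$&6753, 6751, 6746&19593, 19592, 19591\\
&&&2&$(0,\dots,4)^{++}$&6789, 6787, 6782, 6777, 6772&19606, 19606, 19604, 19602, 19601\\
&$A^+$&6996/19813&0&$2^{++}$&6998&19814\\
&&&1&$(1,2,3)^{+-}$&6987, 6998, 7008&19810, 19814, 19817\\
&&&2&$(0,\dots,4)^{++}$&6978, 6984, 6994, 7008, 7021&19807, 19809, 19813, 19817, 19822\\
&$A^+$&7258/20053&0&$2^{++}$&7257&20053\\
&&&1&$(1,2,3)^{+-}$&7227, 7253, 7277&20042, 20051, 20059\\
&&&2&$(0,\dots,4)^{++}$&7198, 7211, 7236, 7267, 7298&20031, 20036, 20045, 20056, 20067\\
&$A^-$&7097/19905&0&$2^{+-}$&7093&19903\\
&&&1&$(1,2,3)^{++}$&7078, 7091, 7108&19898, 19903, 19909\\
&&&2&$(0,\dots,4)^{+-}$&7064, 7073, 7088, 7108, 7127&19893, 19896, 19902, 19908, 19915\\
&$B^{+\dagger}$&6795/19633&0&$2^{++}$&6798&19635\\
&$B^+$&7255/20044&0&$2^{++}$&7259&20046\\
&$B^+$&7366/20165&0&$2^{++}$&7374&20168\\
&$B^-$&6985/19813&0&$2^{+-}$&6991&19815\\
&$E_8$&7004/19828&1&$(1,2,3)^{++}$&6985, 6998, 7006&19822, 19826, 19829\\
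&&&1&$(1,2,3)^{+-}$&7007, 7008, 7024&19830, 19830, 19836\\
&$E_1$&7172/19965&1&$(1,2,3)^{++}$&7177, 7177, 7190&19968, 19968, 19972\\
&&&1&$(1,2,3)^{+-}$&7159, 7166, 7174&19961, 19964, 19966\\ \hline\hline
\end{tabular}
\end{table}

\begin{table}[htp]
\caption{\label{third}Spin-independent masses of the 54 multiplets of the third shell, in MeV.}
\begin{tabular}{cc|l|l}\hline\hline
$L^P$&Class&$cc\bar c\bar c$&$bb\bar b\bar b$\\ \hline
$0^-$&$A^+,B^+$&7374&20158\\ \hline
$1^-$&$A^+$&7144, 7222, 7348&19908, 19992, 20129\\
&$B^+$&7144, 7326, 7415&19908, 20106, 20203\\
&$A^-$&7067, 7111, 7139, 7338, 7460&19868, 19915, 19925, 20084, 20209\\
&$B^-$&7142, 7160, 7371, 7455, 7625&19950, 19970, 20121, 20192, 20369\\
&$E$&6880$^\dagger$, 7069, 7125, 7197, 7231,&19707$^\dagger$, 19859, 19932, 19988, 20015,\\
&&7316, 7381, 7388, 7441, 7572&20074, 20144, 20150, 20190, 20323\\ \hline
$2^-$&$A^+$&7257, 7346&20031, 20128\\
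&$B^+$&7309, 7398&20087, 20184\\
&$A^-$&7100, 7521&19906, 20272\\
&$B^-$&7135, 7555&19944, 20309\\
&$E$&7108, 7236, 7420, 7548&19914, 20028, 20188, 20301\\ \hline
$3^-$&$A^+,B^+$&7282&20058\\
&$A^-$&7105, 7186, 7437&19910, 19976, 20185\\
&$B^-$&7141, 7446, 7666&19950, 20192, 20403\\
&$E$&6883$^\dagger$, 7122, 7236, 7380, 7445, 7594&19710$^\dagger$, 19930, 20025, 20143, 20196, 20341\\ \hline\hline
\end{tabular}
\end{table}

\clearpage
\end{document}
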